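\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tower heights for color-avoiding monotone paths\\ via color reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_k(n;q,p)$ be the smallest $N$ for which every $q$-coloring of the $k$-subsets of $\{1,\ldots,N\}$ has a monotone path with $n$ edges and at most $p$ colors. Choi, Lee, and Tran showed that this function has tower height $\lceil (k-1)/p\rceil$ when $q$ is large in terms of $p$. Their lower bound rests on a finite Morse--Hedlund theorem, two stepping-up lemmas, and a double induction.

We give a short, self-contained proof of their theorem that involves no periodicity and no induction on $p$. It keeps the vertex set fixed and repeatedly shrinks the palette, using the Cole--Vishkin color reduction from parallel computing. The proof works for every $q>p$, so it also confirms the conjecture of Choi, Lee, and Tran that $p+1$ colors already give the full tower height.
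\end{abstract}

\section{Introduction}\label{sec:intro}

The monotone subsequence theorem and the cup--cap theorem of Erd\H{o}s and Szekeres~\cite{ES} can both be read as statements about paths in ordered hypergraphs, a viewpoint developed by Fox, Pach, Sudakov, and Suk~\cite{FPSS}. Write $[N]^{(k)}$ for the family of $k$-subsets of $[N]=\{1,\ldots,N\}$, which we call edges. A \emph{monotone path of length $n$} has vertices $v_1<\cdots<v_{n+k-1}$ and edges $\{v_i,\ldots,v_{i+k-1}\}$ for $i\in[n]$. For $q>p\ge1$, let $A_k(n;q,p)$ be the smallest $N$ such that, however $[N]^{(k)}$ is colored with $q$ colors, some monotone path of length $n$ carries at most $p$ of them. Towers are denoted by $T_1(x)=x$ and $T_{i+1}(x)=2^{T_i(x)}$, and $i$ is the \emph{height} of $T_i$.

In the monochromatic case $p=1$, Moshkovitz and Shapira~\cite{MS} proved that $A_k(n;q,1)=T_{k-1}(\Theta_q(n^{q-1}))$ for $k\ge3$. The study of $p\ge2$ began with the work of Loh~\cite{Loh} and of Gowers and Long~\cite{GL} on $A_2(n;3,2)$. Mulrenin, Pohoata, and Zakharov~\cite{MPZ} then showed that the height is at most $k-2$ when $k\ge3$ and $p>q/2$, and asked for lower bounds. For large $q$, the height was found by Choi, Lee, and Tran.

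\begin{theorem}[Choi--Lee--Tran~{\cite[Theorem~1.3]{CLT}}]\label{thm:CLT}
Let $k\ge2$ and $s=\lceil(k-1)/p\rceil$. If $q>p\ge2$, then $A_k(n;q,p)\le T_s(n^{q^p})$ for all large $n$. Moreover, for each $p\ge1$ there are an integer $q_p$ and a positive function $\gamma_p(q)$ tending to infinity, both independent of $k$, such that $A_k(n;q,p)\ge T_s(n^{\gamma_p(q)})$ for all $q\ge q_p$ and all large $n$.
\end{theorem}

Almost all of the work in~\cite{CLT} goes into the lower bound. There, a finite version of the Morse--Hedlund theorem shows that certain order patterns are periodic along any path with few colors. Auxiliary colorings are prepared for every possible period and phase, and the resulting recursion is solved by induction on both $p$ and $k$. We give a proof that avoids these steps and yields a stronger statement.

\begin{theorem}\label{thm:main}
Let $q>p\ge1$ and $k\ge2$, and put $s=\lceil(k-1)/p\rceil$.
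\begin{itemize}
\item[\rm(i)] If $p\ge2$ and $n$ is sufficiently large, then
\[
A_k(n;q,p)\le T_s\bigl(n^{q^p}\bigr).
\]
\item[\rm(ii)] If $n$ is sufficiently large in terms of $p$, then
\[
A_k(n;q,p)>T_s\bigl(n^{\gamma_p(q)}\bigr),\qquad\text{where}\quad \gamma_p(q)=\frac{q^{1/p}}{12p^2}.
\]
\end{itemize}
\end{theorem}

Thus Theorem~\ref{thm:CLT} holds with $q_p=p+1$. The case $q=p+1$ of part~(ii) is Conjecture~7.1 of~\cite{CLT}. The exponent also grows faster than the one obtained there, which has order $q^{1/(2p^3)^p}$.

\subsection{High-level overview}

Our contribution is the proof of the lower bound. A set of $k+p$ vertices spans a $k$-uniform monotone path with $p+1$ edges. Hence any function of $p+1$ consecutive colors turns a coloring of $[N]^{(k)}$ into a coloring of $[N]^{(k+p)}$. We use this operation to trade uniformity for colors on a fixed vertex set of size $N=T_s(t)$, where $t$ is a power of $n$.

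We start with the usual coloring of pairs by their highest differing binary digit, which has $\log_2N$ colors. It has two useful features. The largest of any $p+1$ consecutive colors along a path is unique, and a color different from its $p$ predecessors turns up at bounded intervals. The main observation is that both features survive a color reduction which takes roughly the logarithm of the number of colors and costs $p$ in uniformity. The only adjustment is a blank color $0$, given to the edges on which the reduction fails. After $s-2$ reductions the palette has polynomial size. One more step, which records where the largest color sits, brings it down to $q$. The final uniformity is $2+(s-2)p+p=(s-1)p+2$, the least $k$ with $\lceil(k-1)/p\rceil=s$.

The reduction itself is the deterministic coin tossing of Cole and Vishkin~\cite{CV}, in the bounded-degree form of Goldberg, Plotkin, and Shannon~\cite{GPS}. We phrase it in the manner of Linial~\cite{Linial}, who used cover-free families. The last step adapts the argument by which Choi, Lee, and Tran reach uniformity $p+2$ \cite[Theorem~5.1]{CLT}. Ramsey colorings have also been built from the colors of smaller subsets in work on shift graphs~\cite{DLR,PRW,BDHLW}. What is new here is the invariant of Definition~\ref{def:good} and the fact that color reduction preserves it.

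\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} sets up notation and introduces good colorings. Section~\ref{sec:upper} contains the upper bound, included for completeness. The two stepping-up lemmas are proved in Section~\ref{sec:step} and combined in Section~\ref{sec:lower}. No outside result is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The integer $p\ge1$ is fixed throughout, and all paths are monotone. The \emph{color sequence} of a path lists the colors of its edges from left to right.

The function $A_k(n;q,p)$ is clearly nondecreasing in $n$ and $q$. It is also nondecreasing in $k$: if we give each $(k+1)$-set the color of its first $k$ vertices, then every color sequence of the new coloring is a color sequence of the old one.

Given a coloring of $[N]^{(k)}$, the \emph{window} of a $(k+p)$-set is the color sequence $(y_0,\ldots,y_p)$ of the $k$-uniform path on its vertices. The vertices of a $(k+p)$-uniform path of length $n$ span a $k$-uniform path of length $n+p$, which we call the \emph{underlying path}. The window of the $j$th edge consists of terms $j,\ldots,j+p$ of the color sequence of the underlying path.

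\subsection{Digits and good colorings}

For $m\ge2$ and distinct integers $x,y\ge0$, let $\delta_m(x,y)$ be the highest position in which the base-$m$ expansions of $x$ and $y$ differ, the units digit being position $1$. Thus $\delta_m(x,y)\in[r]$ if $x,y<m^r$. The following facts are known. Part~(a) is the argument of \cite[Lemma~6.1]{CLT}, and part~(b) is familiar from the Erd\H{o}s--Hajnal stepping-up lemma~\cite{GRS}.

\begin{lemma}\label{lem:digits}
Let $0\le x_0<\cdots<x_\ell$ be integers with $\ell\ge1$, and put $d_i=\delta_m(x_{i-1},x_i)$ for $i\in[\ell]$.
\begin{itemize}
\item[\rm(a)] If $\ell\ge m^p$, then $d_1,\ldots,d_\ell$ take more than $p$ distinct values.
\item[\rm(b)] If $m=2$, then the maximum of $d_1,\ldots,d_\ell$ is attained exactly once.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), erase from each $x_i$ all digits in positions outside $S=\{d_1,\ldots,d_\ell\}$. The highest differing digit of consecutive terms survives, so the sequence is still strictly increasing. Hence $m^{|S|}\ge\ell+1>m^p$.

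For (b), let $d$ be the maximum. The digit in position $d$ changes from $0$ to $1$ at each step with $d_i=d$ and is unchanged at every other step. So there is only one such step.
\end{proof}

A term $y_j$ of a sequence $(y_1,\ldots,y_\ell)$ is \emph{fresh} if $j>p$ and $y_j\notin\{y_{j-p},\ldots,y_{j-1}\}$.

\begin{definition}\label{def:good}
A coloring of $[N]^{(k)}$ by nonnegative integers is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] On every path of length $p+1$, either all colors are $0$ or the largest color occurs exactly once.
\item[(G2)] The color sequence of every path of length $2^p$ has a fresh term.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:start}
For every integer $M\ge1$, there is a good coloring of $[2^M]^{(2)}$ with colors in $[M]$.
\end{lemma}

\begin{proof}
Color $\{x,y\}$ by $\delta_2(x-1,y-1)$. Lemma~\ref{lem:digits}(b) gives (G1). By Lemma~\ref{lem:digits}(a), a path of length $2^p$ has more than $p$ colors, so one of them is missing from its first $p$ edges. The first occurrence of that color is fresh, which gives (G2).
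\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We follow the block compression of \cite[Lemma~3.1]{CLT}. The monochromatic bound that it needs comes from a standard labeling argument (see~\cite{FPSS,MS,MPZ}), which we recall first.

\begin{lemma}\label{lem:mono}
Let $s\ge1$. If a $Q$-coloring of $[M]^{(s+1)}$ has no monochromatic path of length $m$, then $M\le T_s(m^Q)$.
\end{lemma}

\begin{proof}
Call a coloring \emph{proper} if it has no monochromatic path of length $2$. Label each $s$-set $X$ by the vector in $\{0,\ldots,m-1\}^Q$ whose $c$th entry is the greatest length of a path of color $c$ ending in $X$, or $0$ if there is none. If $\{x_0<\cdots<x_s\}$ has color $c$, then this entry is larger for $\{x_1,\ldots,x_s\}$ than for $\{x_0,\ldots,x_{s-1}\}$. So the labels form a proper $m^Q$-coloring of $[M]^{(s)}$.

Next, given a proper $C$-coloring $\lambda$ of $[M]^{(j+1)}$ with $j\ge1$, label each $j$-set $X$ by $\{\lambda(\{x\}\cup X):x<\min X\}$. For $x_0<\cdots<x_j$, the color $\lambda(\{x_0,\ldots,x_j\})$ lies in the label of $\{x_1,\ldots,x_j\}$. As $\lambda$ is proper, it does not lie in the label of $\{x_0,\ldots,x_{j-1}\}$. So the labels form a proper $2^C$-coloring of $[M]^{(j)}$. After $s-1$ such steps we have a proper $T_s(m^Q)$-coloring of $[M]^{(1)}$, and this must be injective.
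\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $m=\lceil n/p\rceil$, $Q=q^p$, and $M=T_s(m^Q)+1$. Take a $q$-coloring of $[pM]^{(k)}$ and cut $[pM]$ into $M$ intervals of size $p$. Any $s+1$ intervals contain $sp+p\ge k+p-1$ vertices. Color this set of intervals by the color sequence of the path of length $p$ on its first $k+p-1$ vertices.

By Lemma~\ref{lem:mono}, some $m+s$ intervals form a monochromatic path, say of color $(c_1,\ldots,c_p)$. Consider the $k$-uniform path on their union. For $i\le p$ and $j\le m$, the edge starting at the $i$th vertex of the $j$th interval has color $c_i$. Hence the first $pm\ge n$ edges carry at most $p$ colors, and $A_k(n;q,p)\le pM$.

Since $p(2^y+1)\le2^{p(y+1)}$ for $y\ge0$, induction on $s$ gives $pM\le T_s(p(m^Q+1))$. Finally, $p(m^Q+1)=(p^{1-Q}+o(1))n^Q\le n^Q$ for large $n$, because $p\ge2$.
\end{proof}

\section{Stepping-up lemmas}\label{sec:step}

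Both lemmas of this section raise the uniformity by $p$ and leave the vertex set alone. The first removes an exponential from the size of the palette, and the second makes that size constant.

\begin{lemma}[Color reduction]\label{lem:reduce}
Let $t>(2p+2)^p$ be an integer. If $[N]^{(k)}$ has a good coloring with all colors less than $(2^t)^{p+1}$, then $[N]^{(k+p)}$ has a good coloring with all colors less than $t^{p+1}$.
\end{lemma}

\begin{lemma}[Endpoint]\label{lem:end}
Let $m\ge2$ and $r\ge1$ be integers. If $[N]^{(k)}$ has a good coloring with all colors less than $m^r$, then
\[
A_{k+p}\bigl(3pm^p;\,(p+1)r^p,\,p\bigr)>N.
\]
\end{lemma}

\subsection{Proof of the color reduction lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
View the given colors as binary strings of length $(p+1)t$. A \emph{test} is a list of $p$ pairs, not necessarily distinct, each consisting of a position and a bit. A string \emph{passes} the test if it has the listed bit in each listed position. There are $(2p+2)^pt^p<t^{p+1}$ tests, and we number them $1,2,\ldots$\,.

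Color a $(k+p)$-set with window $(y_0,\ldots,y_p)$ by the number of the first test that $y_p$ passes and all of $y_0,\ldots,y_{p-1}$ fail. If there is no such test, use color $0$. Such a test does exist whenever $y_p\notin\{y_0,\ldots,y_{p-1}\}$: for each $i<p$, list a position in which $y_p$ differs from $y_i$, together with the bit of $y_p$ in that position.

Let $(z_1,\ldots,z_n)$ be the color sequence of a path in the new coloring. Write the color sequence of the underlying path as $(y_{1-p},\ldots,y_n)$, so that the $j$th edge has window $(y_{j-p},\ldots,y_j)$. For $i,j\in[n]$ we have
\begin{equation}\label{eq:distinct}
z_i\ne z_j\qquad\text{whenever } 0<j-i\le p \text{ and } z_j\ne0.
\end{equation}
Indeed, if $z_i=z_j\ne0$, then $y_i$ passes this test by the definition of $z_i$ and fails it by the definition of $z_j$.

For $n=p+1$, \eqref{eq:distinct} says that the nonzero colors are distinct, which gives (G1). For $n=2^p$, the sequence $(y_1,\ldots,y_n)$ has a fresh term $y_j$, since the given coloring is good. Then $z_j\ne0$, so $z_j$ is fresh by~\eqref{eq:distinct}. This gives (G2).
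\end{proof}

\subsection{Proof of the endpoint lemma}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
The new palette consists of the $(p+1)r^p$ pairs $(a,(d_i)_{i\ne a})$, where $a$ and $i$ range over $\{0,\ldots,p\}$ and $d_i\in[r]$. Consider a $(k+p)$-set with window $(y_0,\ldots,y_p)$. If the window is identically zero, give the set any color from the palette. Otherwise the window has a unique maximum $y_a$ by (G1), and we use the color
\[
\bigl(a,\ (\delta_m(y_i,y_a))_{i\ne a}\bigr).
\]

Put $\ell=m^p$, and suppose that a path of length $n=3p\ell$ carries at most $p$ colors. Then some $b\in\{0,\ldots,p\}$ is not the first coordinate of any of them. Each of these colors therefore has an entry $d_b$, and these entries form a set $S$ with $|S|\le p$. Write the color sequence of the underlying path as $(y_{1-b},\ldots,y_{n+p-b})$, so that $y_j$ occupies position $b$ in the window of the $j$th edge.

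If $j\in[n]$ and $y_j>0$, then this window is nonzero and its unique maximum $y_{j'}$ is not in position $b$. Thus
\begin{equation}\label{eq:climb}
|j'-j|\le p,\qquad y_{j'}>y_j,\qquad \delta_m(y_j,y_{j'})\in S.
\end{equation}

Since $p\ell\ge2^p$, property (G2) shows that the terms $y_j$ with $p\ell<j\le2p\ell$ are not all zero. Start at an index $j_0$ in this range with $y_{j_0}>0$, and take the step $j\mapsto j'$ a total of $\ell$ times. Each step moves the index by at most $p$, so we never leave $[n]$. By~\eqref{eq:climb}, we obtain $y_{j_0}<y_{j_1}<\cdots<y_{j_\ell}$ with $\delta_m(y_{j_{i-1}},y_{j_i})\in S$ for every $i\in[\ell]$. This contradicts Lemma~\ref{lem:digits}(a).
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By monotonicity in the uniformity, we may assume that $k=(s-1)p+2$. Set
\[
r=\left\lfloor\Bigl(\frac{q}{p+1}\Bigr)^{1/p}\right\rfloor,\qquad
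u=\left\lceil n^{1/(3p^2)}\right\rceil,\qquad t=u^r .
\]
Then $r\ge1$ and $(p+1)r^p\le q$. As $\lfloor x\rfloor\ge x/2$ for $x\ge1$ and $(p+1)^{1/p}\le2$, we also have $r\ge q^{1/p}/4$, and hence $t\ge n^{\gamma_p(q)}$. Since $p(p+1)\le2p^2$, for $n$ large in terms of $p$ we have
\[
t\ge u>(2p+2)^p\qquad\text{and}\qquad 3pu^{p(p+1)}\le n.
\]
It suffices to prove that $A_k(n;q,p)>N$, where $N=T_s(t)$.

If $s=1$, then $k=2$ and $N=u^r$. Color $\{x,y\}$ by $\delta_u(x-1,y-1)\in[r]\subseteq[q]$. As $n\ge u^p$, Lemma~\ref{lem:digits}(a) shows that every path of length $n$ has more than $p$ colors.

Now let $s\ge2$. By Lemma~\ref{lem:start}, $[N]^{(2)}$ has a good coloring with all colors at most $T_{s-1}(t)$, and so less than $T_{s-1}(t)^{p+1}$. For each $i\ge1$, Lemma~\ref{lem:reduce} lowers a bound of $T_{i+1}(t)^{p+1}$ on the colors to $T_i(t)^{p+1}$, while adding $p$ to the uniformity. Applying it $s-2$ times, we reach a good coloring of $[N]^{(k-p)}$ with all colors less than $t^{p+1}=(u^{p+1})^r$. Lemma~\ref{lem:end} with $m=u^{p+1}$ now gives
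\[
A_k(n;q,p)\ge A_k\bigl(3pu^{p(p+1)};\,(p+1)r^p,\,p\bigr)>N.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof shows where the ceiling in $\lceil(k-1)/p\rceil$ comes from. Each reduction of the palette costs $p$ in uniformity, except for the first one, in Lemma~\ref{lem:start}. That one exploits the order of the vertices and costs only $1$.

With the height known for all $q>p$, what remains is the power of $n$ at the top of the tower. For fixed $p\ge2$, Theorem~\ref{thm:main} places the exponent between $q^{1/p}/(12p^2)$ and $q^p$. We have not tried to optimize the constants, and it would be interesting to find the correct order of growth in $q$.

\end{document}
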